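\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rn}{\mathbb{R}^n}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\partial}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spt}{supp}
\DeclareMathOperator*{\essinf}{ess\,inf}

\begin{document}
\title{Keldysh's Theorem for Local and Nonlocal Equations of $p$-Laplace Type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
We prove Keldysh's uniqueness theorem for equations of $p$-Laplace and fractional $p$-Laplace type: in every bounded open set, the Perron solution is the only order preserving extension of the classical solution of the Dirichlet problem. The main step is to show that continuous boundary values become classically solvable after a correction near the irregular points.
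\end{abstract}

\section{Introduction}
We consider the Dirichlet problem
\begin{equation}\label{dirichlet}
\begin{cases}
\LL u=0 &\text{in}\quad \Omega,\\
u=g &\text{on}\quad \Gamma,
\end{cases}
\end{equation}
in an open set $\Omega\subset\Rn$ which may have irregular boundary points. Two kinds of operators are treated side by side. In the \emph{local case}
$$
\LL u=-\operatorname{div}\A(x,\nabla u),\qquad \Gamma=\dd\Omega,
$$
and in the \emph{nonlocal case}
$$
\LL u(x)=2\,\mathrm{PV}\!\int_{\Rn}|u(x)-u(y)|^{p-2}\bigl(u(x)-u(y)\bigr)K(x,y)\,dy,\qquad \Gamma=\Rn\setminus\Omega .
$$
The models are the $p$-Laplacian and the fractional $p$-Laplacian. Our standing assumptions are:
\begin{itemize}
\item $1<p<\infty$, and $\Omega$ is a non-empty bounded open set.
\item In the local case $n\geq2$, $s=1$, and $\A$ is a Carath\'eodory function with
\begin{gather*}
\A(x,z)\cdot z\geq\Lambda^{-1}|z|^p,\qquad |\A(x,z)|\leq\Lambda|z|^{p-1},\\
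\bigl(\A(x,z)-\A(x,z')\bigr)\cdot(z-z')>0,\qquad \A(x,tz)=|t|^{p-2}t\,\A(x,z),
\end{gather*}
when $z\neq z'$ and $t\neq0$.
\item In the nonlocal case $n\geq1$, $0<s<1$, and $K$ is measurable and symmetric, with $\Lambda^{-1}\leq K(x,y)|x-y|^{n+sp}\leq\Lambda$.
\item $g$ is bounded and continuous.
\end{itemize}
We write $C_b=C(\Rn)\cap L^\infty(\Rn)$. By Tietze's theorem we may take $g\in C_b$. A \emph{classical solution} is a function $h\in C_b$ which solves the equation in $\Omega$ in the weak sense. The word refers only to the continuity up to the boundary. In the local case the values outside $\overline\Omega$ play no role.

In general the problem \eqref{dirichlet} has no classical solution. Perron's method provides a substitute $Hg$, which depends monotonically on $g$ and agrees with the classical solution whenever there is one. For local non-linear equations the method is developed in \cite{GLM86}, \cite{Kil89} and \cite{HKM06}, and for nonlocal ones in \cite{LL17}, \cite{KKP17} and \cite{BBK24}. A point $\xi\in\dd\Omega$ is \emph{regular} if $Hg(x)\to g(\xi)$ as $x\to\xi$, for every $g\in C_b$. The set of irregular points is denoted by $I$.

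Could some other method, with the same two properties, select a different solution? For the Laplace equation Keldysh proved in 1941 that it cannot, see \cite{Kel41a}, \cite{Kel41b} and Brelot's extension \cite{Bre61}. This is not a formal consequence of the comparison principle, for the statement is false for the heat equation, cf.\ \cite{Luk74}. To our knowledge the question has not been answered for $p\neq2$, even for the $p$-Laplacian. We settle it for all the operators above.

\begin{thm}[Keldysh's theorem]\label{keldysh}
Let $T$ assign to each bounded continuous function $g$ on $\Gamma$ a solution $Tg$ in $\Omega$, extended by $g$ on $\Gamma$. Suppose that $T(h|_\Gamma)=h$ in $\Omega$ for every classical solution $h$, and that one of the following conditions holds for all $g_1,g_2$:
\begin{itemize}
\item[\rm(i)] if $g_1\leq g_2$ on $\Gamma$, then $Tg_1\leq Tg_2$ in $\Omega$;
\item[\rm(ii)] $\sup_\Omega|Tg_1-Tg_2|\leq\sup_\Gamma|g_1-g_2|$.
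\end{itemize}
Then $Tg=Hg$ in $\Omega$ for every $g$.
\end{thm}

The difficulty is to find enough classical solutions. They must be continuous at all the irregular points at once, and $I$ need not be closed. With measurable coefficients only the constants are evident. In the linear theory one adds up continuous potentials or argues by duality. Neither device is available here, and we use the following theorem instead. Here and below, $Hg=g$ outside $\Omega$.

\begin{thm}[Correction]\label{correction}
Let $G$ be an open set containing $I$ and let $\e>0$. If $g,\psi_1,\psi_2\in C_b$ satisfy $\psi_1\leq Hg\leq\psi_2$ in $\Rn$, then there is a classical solution $h$ such that
$$
h=g\quad\text{in}\quad \Rn\setminus(\Omega\cup G),\qquad
\psi_1-\e\leq h\leq\psi_2+\e\quad\text{in}\quad\Rn .
$$
\end{thm}

By the Kellogg property $G$ can have arbitrarily small capacity. Thus \emph{all continuous boundary values become classically solvable after a change in a set of small capacity}. When the bounds are themselves a subsolution and a supersolution, the error $\e$ can be removed.

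\begin{thm}[Insertion]\label{insertion}
Let $u\leq g\leq v$ belong to $C_b$, where $u$ is a weak subsolution and $v$ is a weak supersolution in $\Omega$. Let $G$ be an open set containing $I$. Then there is a classical solution $h$ with $u\leq h\leq v$ in $\Rn$ and $h=g$ in $\Rn\setminus(\Omega\cup G)$.
\end{thm}

\begin{cor}[The weak Dirichlet problem]\label{weak}
Let $F\subset\Gamma$ be a non-empty closed set without irregular points. Every bounded continuous function $f$ on $F$ is the restriction of a classical solution $h$ with $\inf f\leq h\leq\sup f$.
\end{cor}

For linear equations these two results come from Choquet theory. The classical solutions form a simplicial space and Edwards' separation theorem \cite{Edw65} applies, see \cite{BC67}, \cite{EK70}, \cite{BH75} and \cite{BH84}. The fractional Laplacian is covered by \cite{BH86}. For $p\neq2$ the classical solutions do not, in general, form a convex set.

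Regular points are characterized by barriers, see \cite{HKM06}, \cite{LL17} and \cite{BBK24}. The usual constructions give barriers which may be discontinuous at the irregular points. We obtain a barrier which is a classical solution, as Keldysh did for harmonic functions in \cite{Kel41b}.

\begin{thm}[Keldysh's lemma]\label{peak}
A point $\xi\in\dd\Omega$ is regular if and only if there is a classical solution $h$ such that
\begin{equation}\label{peakcond}
h(\xi)=0,\qquad \inf_{|x-\xi|\geq\delta}h(x)>0\quad\text{for every}\quad\delta>0 .
\end{equation}
\end{thm}

We can also tell how large a correction is needed. The \emph{jump} of $g$ is
$$
J(g)=\sup_{\xi\in\dd\Omega}\ \limsup_{\Omega\ni x\to\xi}|Hg(x)-g(\xi)| ,
$$
so that $J(g)=0$ exactly when \eqref{dirichlet} has a classical solution.

\begin{prop}\label{distance}
With the infimum taken over all classical solutions,
$$
\tfrac12 J(g)\,\leq\,\inf_h\,\sup_\Gamma|g-h|\,\leq\,J(g).
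$$
Neither constant can be improved in general.
\end{prop}

The proof of Theorem \ref{correction} is an iteration. The points at which $Hg$ jumps by a definite amount form a compact set of capacity zero. Near this set we move the boundary values a part of the way towards the values that the solution actually takes. New jumps may appear nearby, but the weak Harnack inequality shows that the largest jump is reduced by a fixed factor. Solutions are never added, and neither Wolff potentials nor the Wiener criterion appear in the argument.

\section{Preliminaries}

Here we fix the terminology and state the known results that will be used.

\paragraph{Spaces and notation.}
The space $W^{s,p}_0(\Omega)$ is the closure of $C_0^\infty(\Omega)$ in $W^{s,p}(\Rn)$. \emph{Capacity} means the Sobolev capacity of $W^{s,p}(\Rn)$. A set of capacity zero has Lebesgue measure zero. The semicontinuous envelopes of a bounded function $u$ on $\Rn$ are
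$$
u^*(x)=\lim_{r\to0}\,\sup_{B(x,r)}u,\qquad u_*(x)=\lim_{r\to0}\,\inf_{B(x,r)}u .
$$
No exceptional sets are discarded in these formulas. We write $u\ll v$ if $\inf_{\Rn}(v-u)>0$.

\paragraph{Solutions.}
Let $\Phi(t)=|t|^{p-2}t$. In the local and in the nonlocal case, respectively, we put
\begin{align*}
\E(u,\phi)&=\int_{\Rn}\A(x,\nabla u)\cdot\nabla\phi\,dx,\\
\E(u,\phi)&=\int_{\Rn}\!\int_{\Rn}\Phi\bigl(u(x)-u(y)\bigr)\bigl(\phi(x)-\phi(y)\bigr)K(x,y)\,dx\,dy .
\end{align*}
A bounded\footnote{Boundedness is no restriction in Theorem \ref{keldysh}, since either of the conditions (i) and (ii) forces $Tg$ to be bounded.} measurable function $u$ on $\Rn$ is a \emph{weak supersolution} in an open set $D$ if $u\in W^{s,p}_{loc}(D)$ and $\E(u,\phi)\geq0$ for all non-negative $\phi\in C_0^\infty(D)$. It is a \emph{weak subsolution} if $-u$ is a weak supersolution. A \emph{solution} in $D$ has both properties and is continuous in $D$. If $u$ is a solution, so is $au+b$ for all real $a,b$.

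\paragraph{The Perron solution.}
The upper Perron solution is the infimum of the $\LL$-superharmonic functions in $\Omega$ that are bounded from below, have lower limits at least $g$ on $\dd\Omega$ and, in the nonlocal case, majorize $g$ outside $\Omega$. The lower one is defined symmetrically. For $g\in C_b$ they coincide. This is Theorem 9.25 in \cite{HKM06} in the local case. For the fractional $p$-Laplacian see \cite{LL17}, and for general kernels Theorem 1.4 in \cite{BBK24}. The common function, extended by $g$ outside $\Omega$, is $Hg$. We need four facts.

\begin{itemize}
\item[(P1)] $Hg$ is a solution in $\Omega$, $H(-g)=-Hg$, and $H(g+c)=Hg+c$ for constants $c$. If $g_1\leq g_2$ on $\Gamma$, then $Hg_1\leq Hg_2$ in $\Omega$. If $v\in C_b$ is a weak supersolution in $\Omega$, then $Hv\leq v$.
\item[(P2)] If $g\in C_b$ is smooth, then $Hg-g\in W_0^{s,p}(\Omega)$ and $\E(Hg,\phi)=0$ for all $\phi\in W_0^{s,p}(\Omega)$.
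\item[(P3)] The set $I$ has capacity zero. If $u$ is a solution in $\Omega$, $u=g$ on $\Gamma$, and $u(x)\to g(\xi)$ as $\Omega\ni x\to\xi$ for all $\xi\in\dd\Omega$ outside a set of capacity zero, then $u=Hg$ in $\Omega$.
\item[(P4)] The limit of a uniformly bounded monotone sequence of solutions in $\Omega$ is a solution in $\Omega$.
\end{itemize}
In the local case (P1), (P2) and the Kellogg property in (P3) are in Chapter 9 of \cite{HKM06}, and (P4) is in Chapter 6. The uniqueness in (P3) is proved in \cite{BBM22}, following \cite{BBS03}. In the nonlocal case we refer to Definition 1.1 and Theorems 1.3--1.7 in \cite{BBK24}. Harnack's convergence theorem (P4), and the fact that continuous weak supersolutions are superharmonic, are in \cite{KKP17}.

From (P1) we get
\begin{equation}\label{contraction}
\sup_\Omega|Hg_1-Hg_2|\leq\sup_\Gamma|g_1-g_2|,\qquad
|J(g_1)-J(g_2)|\leq2\sup_\Gamma|g_1-g_2| .
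\end{equation}
Moreover, $h\in C_b$ is a classical solution if and only if $Hh=h$. Hence the classical solutions form a closed subset of $C_b$ in the supremum norm.

\paragraph{The weak Harnack inequality.}
There are constants $q,C>0$, depending only on $n,s,p,\Lambda$, with the following property. Let $w$ be a weak supersolution in a ball $B_R$, with $w\geq0$ in $B_R$ and $w\geq-M$ in $\Rn$, where $M\geq0$. Then, for concentric balls with $r\leq R/4$,
\begin{equation}\label{harnack}
\Bigl(\frac1{|B_r|}\int_{B_r}w^q\,dx\Bigr)^{1/q}\leq C\essinf_{B_r}w+CM\Bigl(\frac rR\Bigr)^{\gamma},\qquad \gamma=\frac{sp}{p-1}.
\end{equation}
In the local case the last term is not needed, see Theorem 3.59 in \cite{HKM06}. In the nonlocal case this is Theorem 1.2 in \cite{DKP14}, in the form given in Section 2 of \cite{KKP17}. We have estimated the tail of $w_-$ by a multiple of $M$.

We shall apply \eqref{harnack} in balls that meet the boundary. The truncation which makes this possible is well known, cf.\ \cite{GZ77} and \cite{KLL23}. We give the proof, because we need it for merely continuous $g$ and with a pointwise infimum.

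\begin{lemma}\label{bdryharnack}
Let $g\in C_b$ and $u=Hg$. Let $B_R$ be any ball, and suppose that the numbers $m<k$ and $M\geq0$ satisfy
$$
g\geq k\ \text{ in } B_R\setminus\Omega,\qquad u\geq m\ \text{ in } B_R,\qquad u\geq m-M\ \text{ in }\Rn .
$$
Then, for $r\leq R/4$,
\begin{equation}\label{bh}
(k-m)\left(\frac{|\{u\geq k\}\cap B_r|}{|B_r|}\right)^{1/q}\leq C\Bigl(\inf_{B_r}u-m\Bigr)+CM\Bigl(\frac rR\Bigr)^\gamma .
\end{equation}
\end{lemma}

\begin{proof}
Given $\eta>0$, there is a smooth $\tilde g$ with $g<\tilde g<g+\eta$. Then $u\leq H\tilde g\leq u+\eta$, and \eqref{bh} for $H\tilde g$ gives \eqref{bh} for $u$ as $\eta\to0$. We may therefore assume that $g$ is smooth and that $g>k$ in $B_R\setminus\Omega$. By (P2), $u\in W^{s,p}_{loc}(\Rn)$.

We claim that $w=\min\{u,k\}$ is a weak supersolution in the whole ball $B_R$. Let $0\leq\phi\in C_0^\infty(B_R)$ and $\delta>0$, and put
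$$
\theta=\min\bigl\{1,(k-u)_+/\delta\bigr\}.
$$
Choose $\zeta_i\in C_0^\infty(\Omega)$ converging to $u-g$ in $W^{s,p}(\Rn)$. The Lipschitz function $\phi\min\{1,(k-g-\zeta_i)_+/\delta\}$ vanishes outside the set
$$
\spt\zeta_i\cup\bigl(\spt\phi\cap\{g\leq k\}\bigr),
$$
which is a compact subset of $\Omega$. These functions are bounded in $W^{s,p}(\Rn)$ and converge to $\theta\phi$ in $L^p$. Hence $\theta\phi\in W_0^{s,p}(\Omega)$, and $\E(u,\theta\phi)=0$.

In the local case $\A(x,\nabla u)\cdot\nabla\theta\leq0$, so that
$$
\int_{\Rn}\theta\,\A(x,\nabla u)\cdot\nabla\phi\,dx\geq0 .
$$
As $\delta\to0$ this becomes $\E(w,\phi)\geq0$.

In the nonlocal case we abbreviate $\Phi_u=\Phi(u(x)-u(y))$ and $\Phi_w=\Phi(w(x)-w(y))$. Suppose that $u(x)\leq u(y)$. Then $\theta(x)\geq\theta(y)$ and $\Phi_u\leq\Phi_w\leq0$. Also, $\Phi_u=\Phi_w$ if $\theta(y)>0$. Therefore
\begin{align*}
\Phi_u\bigl(\theta(x)\phi(x)-\theta(y)\phi(y)\bigr)
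&=\Phi_u\,\theta(y)\bigl(\phi(x)-\phi(y)\bigr)+\Phi_u\bigl(\theta(x)-\theta(y)\bigr)\phi(x)\\
&\leq\Phi_w\,\theta(y)\bigl(\phi(x)-\phi(y)\bigr)+\Phi_w\bigl(\theta(x)-\theta(y)\bigr)\phi(x)\\
&\leq\Phi_w\,\theta(x)\bigl(\phi(x)-\phi(y)\bigr).
\end{align*}
The case $u(x)\geq u(y)$ is symmetric, and we obtain
$$
0\leq\int_{\Rn}\!\int_{\Rn}\max\{\theta(x),\theta(y)\}\,\Phi_w\,\bigl(\phi(x)-\phi(y)\bigr)K(x,y)\,dx\,dy .
$$
As $\delta\to0$, the maximum tends to $1$ wherever $\Phi_w\neq0$. Dominated convergence yields $\E(w,\phi)\geq0$, and the claim is proved.

Now apply \eqref{harnack} to $w-m$, which equals $k-m$ in $\{u\geq k\}$. It remains to check that $\essinf_{B_r}w\leq u(x)$ at every $x\in B_r$. If $x\in\Omega$, this follows from the continuity of $u$ at $x$. Otherwise $u(x)=g(x)\geq k$, while $w\leq k$ everywhere.
\end{proof}

\section{Jumps at the Boundary}

Let $g\in C_b$ and $u=Hg$. The function $u$ is continuous at every point of $\Rn\setminus I$. On $\dd\Omega$ we have $u_*\leq g\leq u^*$, and
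\begin{equation}\label{jump}
J(g)=\max_{\dd\Omega}\,\max\{u^*-g,\ g-u_*\}.
\end{equation}
The maximum is attained, by upper semicontinuity. If $d>J(g)$, the set $\{|u-g|>d\}$ lies in $\Omega$ and does not accumulate at $\dd\Omega$. Hence there is a constant $L\geq0$ such that
\begin{equation}\label{tube}
|Hg(x)-g(x)|\leq d+L\dist(x,\Rn\setminus\Omega),\qquad x\in\Rn .
\end{equation}

We first show that the solution cannot jump in both directions at the same point. For harmonic functions this goes back to Frostman \cite{Fro39}. See \cite{Bjo10} for cluster sets in the local non-linear theory.

\begin{lemma}\label{oneside}
At each $\xi\in\dd\Omega$, either $u_*(\xi)=g(\xi)$ or $u^*(\xi)=g(\xi)$.
\end{lemma}

\begin{proof}
Suppose that $a=u_*(\xi)<g(\xi)$, and fix $k$ with $a<k<g(\xi)$. Given $\eta>0$, choose a ball $B_R$ centered at $\xi$ in which $g\geq k$ and $u\geq a-\eta$. We use Lemma \ref{bdryharnack} with $m=a-\eta$ and $M=2\|g\|_\infty$. Since $\inf_{B_r}u\leq a$, it gives
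$$
(k-a)\limsup_{r\to0}\left(\frac{|\{u\geq k\}\cap B_r|}{|B_r|}\right)^{1/q}\leq C\eta .
$$
As $\eta$ was arbitrary, the set $\{u\geq g(\xi)\}$ has density zero at $\xi$. If also $u^*(\xi)>g(\xi)$, the same argument for $-g$ shows that $\{u\leq g(\xi)\}$ has density zero at $\xi$. This is impossible, since the two sets cover $\Rn$.
\end{proof}

\paragraph{Perturbations near irregular points.}
For a compact set $P$ we use the cut-off functions
$$
\chi_j^P(x)=\bigl(1-j\dist(x,P)\bigr)_+,\qquad j=1,2,\dots,
$$
with $\chi_j^P=0$ if $P$ is empty.

\begin{lemma}\label{polar}
Let $P\subset I$ be compact and $\lambda>0$. If $g_j\in C_b$ and $|g_j-g|\leq\lambda\chi_j^P$, then $Hg_j\to Hg$ almost everywhere in $\Rn$.
\end{lemma}

\begin{proof}
The functions $v_j=H(g+\lambda\chi_j^P)$ decrease to a limit $v\geq Hg$, which is a solution in $\Omega$ by (P4). We have $v=g$ in $\Rn\setminus(\Omega\cup P)$. Since $P$ has measure zero, we may redefine $v$ to be $g$ on $P$. A regular point $\xi$ does not belong to $P$, so that $\chi_j^P(\xi)=0$ for some $j$. For this $j$ both $Hg$ and $v_j$ tend to $g(\xi)$ at $\xi$, and hence so does $v$. By (P3), $v=Hg$.

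Thus $v_j\to Hg$ outside $P$. The same holds for $H(g-\lambda\chi_j^P)$, and $Hg_j$ lies between the two sequences.
\end{proof}

This convergence need not be uniform. Nevertheless, continuous bounds are preserved up to a uniformly small error.

\begin{lemma}\label{overshoot}
Let $g_j$ be a bounded sequence in $C_b$ such that $Hg_j\to Hg$ almost everywhere. Suppose that $\psi\in C_b$ satisfies
$$
\psi\leq Hg\ \text{ in }\Rn,\qquad \psi\leq g_j\ \text{ in }\Rn\setminus\Omega\ \text{ for all large } j .
$$
Then for every $\delta>0$ we have $Hg_j\geq\psi-\delta$ in $\Rn$ when $j$ is large. The corresponding statement holds for upper bounds.
\end{lemma}

\begin{proof}
Write $u_j=Hg_j$. If the conclusion fails, then along a subsequence there are points $x_j\in\Omega$ with $u_j(x_j)<\psi(x_j)-\delta$ and $x_j\to\xi\in\overline\Omega$. We keep only this subsequence and center all balls at $\xi$. The quantity
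$$
a(r)=\liminf_{j\to\infty}\,\inf_{B_r}u_j
$$
increases, as $r$ decreases to $0$, to a limit $a\leq\psi(\xi)-\delta$. Put $k=\psi(\xi)-\delta/2$ and $M=2\sup_j\|g_j\|_\infty$.

Given $\eta>0$, let $m=a-\eta$. Choose $R$ so small that $a(R)>m$ and $\psi>k$ in $B_R$. For large $j$ we then have $u_j\geq m$ in $B_R$ and $g_j\geq k$ in $B_R\setminus\Omega$, so that \eqref{bh} holds for $u_j$. Since $Hg\geq\psi>k$ in $B_R$, the convergence almost everywhere implies that
$$
\lim_{j\to\infty}\frac{|\{u_j\geq k\}\cap B_r|}{|B_r|}=1
$$
for each fixed $r\leq R/4$. Taking the lower limit in \eqref{bh}, we arrive at
$$
\frac\delta2\leq k-m\leq C\bigl(a(r)-m\bigr)+CM\Bigl(\frac rR\Bigr)^\gamma\leq C\eta+CM\Bigl(\frac rR\Bigr)^\gamma .
$$
Let first $r\to0$ and then $\eta\to0$. This is a contradiction. Upper bounds follow by a change of sign.
\end{proof}

\section{Correction of the Boundary Values}

The next lemma is one step of the iteration.

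\begin{lemma}[Reduction of the jump]\label{step}
Let $G$ be an open set containing $I$. Suppose that $g,\psi_1,\psi_2\in C_b$ and $\lambda>0$ satisfy
$$
\psi_1\ll Hg\ll\psi_2,\qquad J(g)<4\lambda .
$$
Then there is $\tilde g\in C_b$ such that $\tilde g=g$ outside $G$, $|\tilde g-g|\leq\lambda$, and
$$
\psi_1\ll H\tilde g\ll\psi_2,\qquad J(\tilde g)<3\lambda .
$$
\end{lemma}

\begin{proof}
Let $u=Hg$ and
$$
P^+=\{\xi\in\dd\Omega:\ u^*(\xi)\geq g(\xi)+\lambda\},\qquad
P^-=\{\xi\in\dd\Omega:\ u_*(\xi)\leq g(\xi)-\lambda\}.
$$
These sets are compact and contained in $I$. By Lemma \ref{oneside} they are disjoint. Define
$$
g_j=g+\lambda\chi_j^{P^+}-\lambda\chi_j^{P^-},\qquad u_j=Hg_j .
$$
Then $|g_j-g|\leq\lambda\chi_j^{P^+\cup P^-}\leq\lambda$, and $u_j\to u$ almost everywhere by Lemma \ref{polar}. For large $j$ we have $g_j=g$ outside $G$ and $g_j=g\pm\lambda$ on $P^\pm$. We show that $\tilde g=g_j$ has the two remaining properties when $j$ is large.

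\medskip
\noindent{\bf The bounds.} Choose $\eta>0$ with $u\leq\psi_2-2\eta$. On $P^+$ we have
$$
g+\lambda\leq u^*\leq\psi_2-2\eta .
$$
By continuity, $g_j\leq g+\lambda\leq\psi_2-\eta$ in the support of $\chi_j^{P^+}$ for large $j$. In the rest of $\Rn\setminus\Omega$ we have $g_j\leq g=u\leq\psi_2-\eta$. Lemma \ref{overshoot}, applied to the upper bound $\psi_2-\eta$, gives $u_j\leq\psi_2-\eta/2$ for large $j$. Thus $u_j\ll\psi_2$. In the same way $\psi_1\ll u_j$.

\medskip
\noindent{\bf The jump.} By \eqref{contraction}, $u_j\leq u+\lambda$. At a point $\xi\in\dd\Omega\setminus P^+$ this is enough:
$$
u_j^*(\xi)-g_j(\xi)\leq\bigl(u^*(\xi)+\lambda\bigr)-\bigl(g(\xi)-\lambda\bigr)<3\lambda .
$$
To treat $P^+$, fix $d$ and $\delta>0$ so that
$$
\max\{J(g),\lambda\}<d<d+\delta<4\lambda .
$$
With $L$ as in \eqref{tube}, the function
$$
\psi(x)=g(x)+d+L\dist(x,\Rn\setminus\Omega)
$$
belongs to $C_b$ and majorizes $u$ as well as every $g_j$. By Lemma \ref{overshoot}, $u_j\leq\psi+\delta$ in $\Rn$ for large $j$. Hence, at every $\xi\in P^+$,
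$$
u_j^*(\xi)-g_j(\xi)\leq\bigl(g(\xi)+d+\delta\bigr)-\bigl(g(\xi)+\lambda\bigr)<3\lambda .
$$
So $u_j^*-g_j<3\lambda$ on all of $\dd\Omega$. Using $P^-$ in place of $P^+$, we get $g_j-(u_j)_*<3\lambda$. By \eqref{jump}, $J(g_j)<3\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{correction}]
Let $g_0=g$, choose $\lambda_0>J(g)/4$, and put $\lambda_i=(3/4)^i\lambda_0$. We apply Lemma \ref{step} repeatedly, always with the bounds $\psi_1-\e$ and $\psi_2+\e$. This produces functions $g_i\in C_b$, equal to $g$ outside $G$, such that
$$
|g_{i+1}-g_i|\leq\lambda_i,\qquad J(g_i)<4\lambda_i,\qquad \psi_1-\e\ll Hg_i\ll\psi_2+\e .
$$
The sequence converges uniformly to some $g_\infty\in C_b$. By \eqref{contraction}, $Hg_i$ converges uniformly to $h=Hg_\infty$, and $J(g_\infty)=0$. Hence $h$ is continuous in $\Rn$ and so it is a classical solution. It obeys the required bounds, and $h=g_\infty=g$ in $\Rn\setminus(\Omega\cup G)$.
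\end{proof}

\begin{proof}[Proof of Proposition \ref{distance}]
A classical solution $h$ has $J(h)=0$, so that the first inequality follows from \eqref{contraction}. For the second, let $d>J(g)$ and use Theorem \ref{correction} with the two bounds in \eqref{tube}. We obtain a classical solution with $|h-g|\leq d+\e$ on $\Gamma$. The sharpness is shown in Section \ref{examples}.
\end{proof}

\section{The Weak Dirichlet Problem and Barriers}

\paragraph{Insertion of a classical solution.}
We prove Theorem \ref{insertion} for all $u,v\in C_b$ with $u\leq g\leq v$ and
\begin{equation}\label{subsuper}
u\leq Hu,\qquad Hv\leq v .
\end{equation}
By (P1), this includes weak sub- and supersolutions.

\begin{proof}[Proof of Theorem \ref{insertion}]
By \eqref{subsuper} and (P1), if $f\in C_b$ lies between $u$ and $v$, so does $Hf$. We construct classical solutions $h_1,h_2,\dots$ such that
$$
u-2^{-i}\leq h_i\leq v+2^{-i}\ \text{ in }\Rn,\qquad h_i=g\ \text{ in }\Rn\setminus(\Omega\cup G).
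$$
Theorem \ref{correction} gives $h_1$. Given $h_i$, let
$$
f_i=\max\bigl\{u,\min\{h_i,v\}\bigr\}.
$$
Then $u\leq f_i\leq v$, $|f_i-h_i|\leq2^{-i}$, and $f_i=g$ in $\Rn\setminus(\Omega\cup G)$. Since $Hh_i=h_i$, it follows that
$$
\max\{u,h_i-2^{-i}\}\leq Hf_i\leq\min\{v,h_i+2^{-i}\}.
$$
Theorem \ref{correction}, applied to $f_i$ with these bounds and $\e=2^{-i-1}$, gives $h_{i+1}$. In addition $|h_{i+1}-h_i|\leq2^{1-i}$. The sequence therefore converges uniformly, and its limit is the desired classical solution.
\end{proof}

\begin{proof}[Proof of Corollary \ref{weak}]
Extend $f$ to a function $g\in C_b$ with the same bounds. In Theorem \ref{insertion} take $G=\Rn\setminus F$ and the constants $u=\inf f$, $v=\sup f$.
\end{proof}

\paragraph{Barriers.}
We need a strong minimum principle which also applies at boundary points.

\begin{lemma}\label{positive}
Let $\xi\in\dd\Omega$. If $g\in C_b$ is positive in $\Rn\setminus\{\xi\}$, so is $(Hg)_*$.
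\end{lemma}

\begin{proof}
We have $u=Hg\geq0$. The set $Z=\{x\neq\xi:\ u_*(x)=0\}$ is relatively closed in $\Rn\setminus\{\xi\}$ and is contained in $\overline\Omega$. Let $x_0\in Z$ and consider balls centered at $x_0$, with $R=|x_0-\xi|/2$ and $r=R/4$. Lemma \ref{bdryharnack} applies with $m=M=0$ and every small $k>0$. Since $\inf_{B_r}u=0$, it shows that $u=0$ almost everywhere in $B_r$. Hence $B_r\subset Z$, and $Z$ is open. Every component of $\Rn\setminus\{\xi\}$ is unbounded, and so $Z$ is empty.
\end{proof}

For harmonic functions the barrier can be obtained as the sum of a series. We use Baire's theorem instead.

\begin{proof}[Proof of Theorem \ref{peak}]
Suppose that the classical solution $h$ satisfies \eqref{peakcond}. Given $g\in C_b$ and $\e>0$, there is a constant $L$ such that
\begin{equation}\label{squeeze}
g(\xi)-\e-Lh\,\leq\, g\,\leq\, g(\xi)+\e+Lh\qquad\text{in}\quad\Rn .
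\end{equation}
Both bounds are classical solutions. Thus $Hg$ lies between them, and it follows that $\xi$ is regular.

Conversely, let $\xi$ be regular. Then $G=\Rn\setminus\{\xi\}$ contains $I$. Let $\F$ be the set of classical solutions $h\geq0$ with $h(\xi)=0$. It contains $0$ and is a complete metric space in the supremum norm. For $\delta>0$ the subset
$$
\F_\delta=\Bigl\{h\in\F:\ \inf_{|x-\xi|\geq\delta}h(x)>0\Bigr\}
$$
is open. It is enough to prove that it is dense, for then the sets $\F_{1/j}$, $j=1,2,\dots$, have a common element by Baire's theorem.

Let $h_0\in\F$ and $\e>0$, and put
$$
g(x)=h_0(x)+\e\min\{1,|x-\xi|\}.
$$
Then $h_0\leq Hg\leq h_0+\e$, and $Hg\geq\e$ outside a large ball. By Lemma \ref{positive} and compactness, there is $c\in(0,\e)$ such that $Hg\geq2c$ outside $B(\xi,\delta/2)$. Choose a continuous $\psi$ with $0\leq\psi\leq2c$, which vanishes in $B(\xi,\delta/2)$ and equals $2c$ outside $B(\xi,\delta)$. Then $\psi\leq Hg$. By Theorem \ref{correction} there is a classical solution $h_1$ with
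$$
h_1(\xi)=0,\qquad \max\{h_0,\psi\}-c\leq h_1\leq h_0+\e+c .
$$
It may be slightly negative near $\xi$. To repair this, let $u=\max\{h_1,0\}$ and $v=h_1+c$. Then $u\leq v$, and \eqref{subsuper} holds because $H$ is monotone and fixes $h_1$, $0$ and $v$. Theorem \ref{insertion}, as proved above and with the boundary values $u$, gives a classical solution $h$ with $u\leq h\leq v$ and $h(\xi)=u(\xi)=0$. Now $h\geq0$ everywhere, $h\geq c$ outside $B(\xi,\delta)$, and $|h-h_0|\leq3\e$. Thus $\F_\delta$ is dense.
\end{proof}

\begin{rem}
The set $G$ in Theorem \ref{correction} cannot omit any irregular point. Indeed, suppose that the conclusion holds, for all $g,\psi_1,\psi_2,\e$, with a set $G$ not containing the boundary point $\xi$. The proofs in this section then produce a classical solution satisfying \eqref{peakcond}, so that $\xi$ is regular.
\end{rem}

\section{Keldysh's Uniqueness Theorem}

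\begin{proof}[Proof of Theorem \ref{keldysh}]
Fix $g$ and extend it to a function in $C_b$. We first observe that, for a classical solution $h$,
\begin{equation}\label{Tcomp}
g\leq h\ \text{ on }\Gamma\qquad\Longrightarrow\qquad Tg\leq h\ \text{ in }\Omega .
\end{equation}
Under (i) this is immediate. Under (ii), let $c=\sup_\Gamma(h-g)$. Then $h-c$ is a classical solution and $|g-(h-c)|\leq c$ on $\Gamma$. Hence $Tg\leq(h-c)+c=h$ in $\Omega$. In the same way, \eqref{Tcomp} holds with both inequalities reversed. Constant functions $h$ show that $Tg$ is bounded.

Let $\xi$ be a regular point and let $h$ be the barrier in Theorem \ref{peak}. The bounds in \eqref{squeeze} are classical solutions, so that
$$
|Tg-g(\xi)|\leq\e+Lh\qquad\text{in}\quad\Omega .
$$
Letting $x\to\xi$ and then $\e\to0$, we see that $Tg(x)\to g(\xi)$. Thus $Tg$ is a bounded solution which attains the boundary values outside the set $I$. By (P3), $Tg=Hg$ in $\Omega$.
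\end{proof}

\section{Explicit Examples}\label{examples}

In this section $\LL$ is the $p$-Laplacian, $1<p\leq n$, and $B$ is the unit ball. A point has capacity zero and is removable for bounded solutions, see Theorem 7.36 in \cite{HKM06}. Hence a classical solution in $B$ with finitely many points removed is a solution in all of $B$.

\paragraph{One puncture.}
Let $\Omega=B\setminus\{0\}$, $g(0)=1$, and $g=0$ on $\dd B$. By (P3), $Hg=0$ in $\Omega$, so that $J(g)=1$. The constant solution $1/2$ gives equality in the first inequality of Proposition \ref{distance}.

A classical solution $h$ with $h\geq g$ on $\dd\Omega$ is non-negative in $B$ and has $h(0)\geq1$. By Harnack's inequality all such $h$ have a common positive lower bound in $B(0,1/2)$. Consequently the infimum of the classical majorants is not $Hg$, although it depends monotonically on $g$ and reproduces the classical solutions. So the assumption in Theorem \ref{keldysh} that $Tg$ is a solution cannot be dropped.

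\paragraph{Two punctures.}
Let $\Omega=B\setminus\{a,-a\}$ with $0<|a|<1/2$. Take $g(\pm a)=\pm1$ and $g=0$ on $\dd B$. Again $Hg=0$ in $\Omega$ and $J(g)=1$. Let $h$ be a classical solution with $|h-g|\leq d$ on $\dd\Omega$. The maximum principle in $B$ gives $|h|\leq d$, and by the interior H\"older estimate
$$
2-2d\leq h(a)-h(-a)\leq Cd\,|a|^\alpha ,
$$
where $C$ and $\alpha>0$ depend only on $n$ and $p$. Thus $d\geq2/(2+C|a|^\alpha)$, and this bound tends to $1$ as $a\to0$. The second inequality of Proposition \ref{distance} is therefore sharp as well.

\begin{thebibliography}{BBM22}

\bibitem[BBK24]{BBK24} A. Bj\"orn, J. Bj\"orn and M. Kim, \emph{Perron solutions and boundary regularity for nonlocal nonlinear Dirichlet problems}, arXiv:2406.05994.

\bibitem[BBM22]{BBM22} A. Bj\"orn, J. Bj\"orn and A. Mwasa, \emph{Resolutivity and invariance for the Perron method for degenerate equations of divergence type}, J. Math. Anal. Appl. \textbf{509} (2022), 125937.

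\bibitem[BBS03]{BBS03} A. Bj\"orn, J. Bj\"orn and N. Shanmugalingam, \emph{The Perron method for $p$-harmonic functions in metric spaces}, J. Differential Equations \textbf{195} (2003), 398--429.

\bibitem[BC67]{BC67} N. Boboc and A. Cornea, \emph{Convex cones of lower semicontinuous functions on compact spaces}, Rev. Roumaine Math. Pures Appl. \textbf{12} (1967), 471--525.

\bibitem[BH75]{BH75} J. Bliedtner and W. Hansen, \emph{Simplicial cones in potential theory}, Invent. Math. \textbf{29} (1975), 83--110.

\bibitem[BH84]{BH84} J. Bliedtner and W. Hansen, \emph{The weak Dirichlet problem}, J. Reine Angew. Math. \textbf{348} (1984), 34--39.

\bibitem[BH86]{BH86} J. Bliedtner and W. Hansen, \emph{Potential Theory. An Analytic and Probabilistic Approach to Balayage}, Springer, Berlin, 1986.

\bibitem[Bj\"o10]{Bjo10} A. Bj\"orn, \emph{Cluster sets for Sobolev functions and quasiminimizers}, J. Anal. Math. \textbf{112} (2010), 49--77.

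\bibitem[Bre61]{Bre61} M. Brelot, \emph{Sur un th\'eor\`eme de prolongement fonctionnel de Keldych concernant le probl\`eme de Dirichlet}, J. Anal. Math. \textbf{8} (1960/61), 273--288.

\bibitem[DKP14]{DKP14} A. Di Castro, T. Kuusi and G. Palatucci, \emph{Nonlocal Harnack inequalities}, J. Funct. Anal. \textbf{267} (2014), 1807--1836.

\bibitem[Edw65]{Edw65} D. A. Edwards, \emph{S\'eparation des fonctions r\'eelles d\'efinies sur un simplexe de Choquet}, C. R. Acad. Sci. Paris \textbf{261} (1965), 2798--2800.

\bibitem[EK70]{EK70} E. G. Effros and J. L. Kazdan, \emph{Applications of Choquet simplexes to elliptic and parabolic boundary value problems}, J. Differential Equations \textbf{8} (1970), 95--134.

\bibitem[Fro39]{Fro39} O. Frostman, \emph{Les points irr\'eguliers dans la th\'eorie du potentiel et le crit\`ere de Wiener}, Medd. Lunds Univ. Mat. Sem. \textbf{4} (1939), 1--10.

\bibitem[GLM86]{GLM86} S. Granlund, P. Lindqvist and O. Martio, \emph{Note on the PWB-method in the non-linear case}, Pacific J. Math. \textbf{125} (1986), 381--395.

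\bibitem[GZ77]{GZ77} R. Gariepy and W. P. Ziemer, \emph{A regularity condition at the boundary for solutions of quasilinear elliptic equations}, Arch. Rational Mech. Anal. \textbf{67} (1977), 25--39.

\bibitem[HKM06]{HKM06} J. Heinonen, T. Kilpel\"ainen and O. Martio, \emph{Nonlinear Potential Theory of Degenerate Elliptic Equations}, 2nd ed., Dover, Mineola, NY, 2006.

\bibitem[Kel41a]{Kel41a} M. V. Keldysh, \emph{On the Dirichlet problem}, Dokl. Akad. Nauk SSSR \textbf{32} (1941), 308--309.

\bibitem[Kel41b]{Kel41b} M. V. Keldysh, \emph{On the solubility and the stability of Dirichlet's problem}, Uspekhi Mat. Nauk \textbf{8} (1941), 171--231.

\bibitem[Kil89]{Kil89} T. Kilpel\"ainen, \emph{Potential theory for supersolutions of degenerate elliptic equations}, Indiana Univ. Math. J. \textbf{38} (1989), 253--275.

\bibitem[KKP17]{KKP17} J. Korvenp\"a\"a, T. Kuusi and G. Palatucci, \emph{Fractional superharmonic functions and the Perron method for nonlinear integro-differential equations}, Math. Ann. \textbf{369} (2017), 1443--1489.

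\bibitem[KLL23]{KLL23} M. Kim, K.-A. Lee and S.-C. Lee, \emph{The Wiener criterion for nonlocal Dirichlet problems}, Comm. Math. Phys. \textbf{400} (2023), 1961--2003.

\bibitem[LL17]{LL17} E. Lindgren and P. Lindqvist, \emph{Perron's method and Wiener's theorem for a nonlocal equation}, Potential Anal. \textbf{46} (2017), 705--737.

\bibitem[Luk74]{Luk74} J. Luke\v{s}, \emph{Th\'eor\`eme de Keldych dans la th\'eorie axiomatique de Bauer des fonctions harmoniques}, Czechoslovak Math. J. \textbf{24} (1974), 114--125.

\end{thebibliography}
\end{document}
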